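\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}\newcommand{\VV}{\mathcal V}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\red}{\mathrm{red}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Bhargava--Ho theorem on Selmer groups\\
of elliptic curves with marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Consider the elliptic curves with integer coefficients and discriminant
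$\Delta\ne0$ that have one of the following shapes:
\begin{align*}
F_0&:\ y^2=x^3+a_4x+a_6, & F_1&:\ y^2+a_3y=x^3+a_2x^2+a_4x,\\
F_1(2)&:\ y^2=x^3+a_2x^2+a_4x, & F_1(3)&:\ y^2+a_1xy+a_3y=x^3,
\end{align*}
\[F_2:\ y^2+a_1xy+a_3y=(x-a_2)(x-a_2')(x-a_2''),\qquad a_2+a_2'+a_2''=0.\]
The point $P=(0,0)$ is marked in $F_1$, $F_1(2)$ and $F_1(3)$. In $F_2$ the marked
points are $P=(a_2,0)$, $P'=(a_2',0)$ and $P''=(a_2'',0)=-P-P'$. The \emph{height}
$H$ of a curve is the largest of the numbers $|a_i|^{12/i}$, primed coefficients
included. We give a new proof of the following theorem.

\begin{theorem}[Bhargava--Ho \cite{BH2}]\label{main}
With curves ordered by height, the average of
\begin{enumerate}\itemsep0pt
\item[\rm(a)] $|\Sel_2|$ over $F_0$ equals $3$;
\item[\rm(b)] $|\Sel_3|$ over $F_0$ equals $4$;
\item[\rm(c)] $|\Sel_2|$ over $F_1$ has $\limsup$ at most $6$;
\item[\rm(d)] $|\Sel_3|$ over $F_1$ equals $12$;
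\item[\rm(e)] $|\Sel_3|$ over $F_1(2)$ equals $4$;
\item[\rm(f)] $|\Sel_2|$ over $F_1(3)$ has $\limsup$ at most $3$;
\item[\rm(g)] $|\Sel_2|$ over $F_2$ has $\limsup$ at most $12$.
\end{enumerate}
\end{theorem}

We also prove their stronger version for subfamilies. Let $B$ be the affine space
of coefficient vectors $b$ of a family, $E_b$ the corresponding curve, and
$\Delta_\red$ the squarefree part of the polynomial $\Delta$. Let $\Phi$ be defined
by conditions $b\in\Sigma_p$, where each $\Sigma_p\subset B(\Z_p)$ is closed, has
positive measure, and has boundary of measure zero. Call $\Phi$ \emph{large} if, for
almost all $p$, the set $\Sigma_p$ contains every $b$ with $p^2\nmid\Delta_\red(b)$.
The minimal equations form one example.

\begin{theorem}[\cite{BH2}]\label{large}
Theorem~$\ref{main}$ holds for every large subfamily.
\end{theorem}

Parts (a) and (b) are due to Bhargava and Shankar \cite{BS1,BS2}. Poonen \cite{Po2}
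recast the proof of (a) adelically, and Bhargava, Shankar and Wang \cite{BSW2} have
axiomatized the method over global fields. Laga \cite{La} obtains the upper bounds in
(a), (c) and (g) from Vinberg theory, relying on case-by-case computations in the
cusp, and Oller \cite{Ol} supplies the squarefree sieve for his families. Fisher and
Radi\v{c}evi\'c \cite{FR} give algorithms that find integral models in (c), (d) and (g).

\subsection*{Method of proof}

We use the same representations as \cite{BH2}, and an adelic form of Bhargava's
averaging \cite{Bh1}. The number of Selmer elements is exactly the integral over
$G(\Q)\backslash G(\A)$ of a lattice sum, as in the Siegel--Weil formula \cite{We}.
At each fixed point this sum is a Riemann sum, so one needs only an integrable
majorant. No fundamental sets in $V(\R)$, class numbers or lattice-point error terms
are required. There are three further savings.
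\begin{itemize}\itemsep0pt
\item The majorant follows from one homogeneous inequality (Lemma~\ref{cusp}). Its
hardest case is a sum of nine linear inequalities. This replaces the tables of more
than forty cusp integrals in \cite{BH2}.
\item Integral representatives are needed only at large primes, where the five cases
without a symmetry condition follow from the same two identities. One compactness
argument handles all other places.
\item Reducible points, stabilizers and divisibility of marked points are all
handled by Hilbert's irreducibility theorem, with no density computations modulo $p$.
\end{itemize}

No result of \cite{BH2} is used. Besides general theorems, we quote two inputs that
\cite{BH2} also quotes: the parametrizations of \cite{BH1}, and, for the lower bound
in (a) only, the tail estimate for binary quartics of \cite{BS1}.

Several ideas are borrowed. The vanishing patterns of \S\ref{s:cusp} are those of
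\cite{BH2}, and the models of \S\ref{s:int} are close to ones in \cite{CFS,BH2}. The
pairing of coefficients with roots in Lemma~\ref{cusp} was suggested by the smoothness
of Hessenberg varieties \cite{GKM}. Section~\ref{s:sieve} follows the strategy of
\cite{Bh2,BS2}, and Proposition~\ref{curves} is a form of the $Q$-invariant method of
\cite{BSW1,BH2}.

\section{Outline of the argument}

Fix one of the seven cases, and let $d\in\{2,3\}$ be its Selmer index. Let
$S'(E)\subset\Sel_d(E)$ be the subgroup generated by the marked points. We show that
$|\Sel_d\setminus S'|$ has average at most the Tamagawa number $\tau$ of a group $G$
(\S\S\ref{s:par}--\ref{s:count}), with equality in (a), (b), (d) and (e)
(\S\ref{s:sieve}). Theorem~\ref{main} follows at once. Theorem~\ref{large} also needs a
count of the curves in a large subfamily (\S\ref{s:end}).

We use two standard facts about integer points in boxes whose sides all tend to infinity.
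\begin{enumerate}\itemsep0pt
\item[(H)] A thin set has density zero \cite[Ch.~3]{Se}.
\item[(E)] If $Z$ is a subvariety of codimension at least $2$, the points that reduce
into $Z$ modulo some prime $p>Y$ have upper density tending to $0$ as $Y\to\infty$
(Ekedahl; see \cite[Lemma~5.1]{Po1}).
\end{enumerate}
The phrase ``for large $p$'' excludes finitely many primes, depending only on the case.

\section{Parametrizations by orbits}\label{s:par}

Let $V$ be the space of forms in the table, in sets of $d$ variables $x,y,\dots$. A copy
of $\SL_d$ acts on each set, with a single copy acting on sets in which the form is
symmetric. Let $G\subset\GL(V)$ be the image of this product. The kernel is a power of
$\mu_d$, so by Ono's formula \cite{On} its order is the Tamagawa number $\tau$ of $G$.

\begin{center}
\begin{tabular}{c|c|l|c|c|c|c|c}
&$d$&$V$&$n=\dim V$&degrees&$\kappa$&$\tau$&$|S'|\le$\\\hline
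(a)&2&binary quartics&5&2, 3&1&2&1\\
(b)&3&ternary cubics&10&4, 6&1&3&1\\
(c)&2&bidegree $(2,2)$&9&2, 3, 4&1&4&2\\
(d)&3&trilinear&27&6, 9, 12&3&9&3\\
(e)&3&trilinear, symmetric in $y,z$&18&6, 12&3&3&1\\
(f)&2&quadrilinear, symmetric in $y,z,w$&8&2, 6&2&2&1\\
(g)&2&quadrilinear&16&2, 4, 4, 6&2&8&4
\end{tabular}
\end{center}

Let $k$ be a field of characteristic $0$. Suppose that $\gamma$ makes a
$\GL_d(k)$-substitution in each set of variables, respecting the symmetry, and multiplies
the form by $c\in k^\times$ (by $c^2$ in (a)). Let $\chi(\gamma)$ be $c^\kappa$ times the
product of the determinants over all the sets. Then $G(k)$ consists of the
transformations with $\chi=1$.

A form $v$ has a covariant quartic or cubic $f_v(x)$ and a curve $C_v$:
\begin{center}
\begin{tabular}{l|l|l}
&$f_v$&$C_v$\\\hline
(a), (b)&$v$&$y^2=v$, resp.\ $v=0$\\
(c)&$\frac14\operatorname{disc}_yv$&$v=0$ in $(\PP^1)^2$\\
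(d), (e)&$\det v(x,\cdot,\cdot)$&$v(x,y,\cdot)=0$ in $(\PP^2)^2$\\
(f), (g)&$\frac14\operatorname{Det}v(x,\cdot,\cdot,\cdot)$&$v(x,y,z,\cdot)=0$ in $(\PP^1)^3$
\end{tabular}
\end{center}
Here Det is Cayley's hyperdeterminant. The other sets of variables give covariant forms
in the same way. Let $L_i$ be the degree $d$ class on $C_v$ pulled back from the $i$th
projective space. Let $\omega_v$ be the residue differential of the defining equations
$F_i$; in standard affine coordinates $t,s_1,s_2,\dots$ it is
$\pm dt/\det(\partial F_i/\partial s_j)$. The triple $(C_v,L_1,\pm\omega_v)$ is also the
one defined by $f_v$. On $E_b$ put $\omega_b=dx/(2y+a_1x+a_3)$, and write
$c\cdot b=(c^ia_i)$.

\begin{theorem}[{\cite[\S\S4--6]{BH1}}]\label{param}
There is a map $\pi:V\to B$ whose coordinates freely generate $\Q[V]^G$ and have the
degrees listed, such that $\pi(\gamma v)=\chi(\gamma)\cdot\pi(v)$. Up to a constant,
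$\Delta(\pi(v))$ is the discriminant of each covariant form. Let $b\in B(k)$ have
$\Delta(b)\ne0$, and put $V_b=\pi^{-1}(b)$.
\begin{enumerate}\itemsep0pt
\item[\rm(i)] A form $v$ lies in $V_b(k)$ if and only if $C_v$ is a smooth genus one
curve with an isomorphism $\operatorname{Jac}C_v\cong E_b$ taking $\omega_v$ to
$\omega_b$, $L_1-L_2$ to $P$ in {\rm(c)--(g)}, and $L_3-L_1$ to $P'$ in {\rm(g)}. The
stabilizer of $v$ in $G$ is then $E_b[d]$.
\item[\rm(ii)] The class $\xi(v)$ of $(C_v,L_1)$ defines an injection
$G(k)\backslash V_b(k)\to H^1(k,E_b[d])$. Its image contains $E_b(k)/dE_b(k)$, and
contains $\Sel_d(E_b)$ when $k=\Q$.
\end{enumerate}
\end{theorem}

In \cite{BH1} the orbits under all $\gamma$ are matched with isomorphism classes of curves
with line bundles. The marked points must come from rational divisors, which is automatic
for soluble curves and for locally soluble curves over $\Q$ \cite{Ca}. The form above
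results because the invariants of $f_v$ are those of the pair $(C_v,\omega_v)$ \cite{Fi},
so that fixing $b$ amounts to fixing the differential.

Call $v$ \emph{stable} if $\Delta(\pi(v))\ne0$, and \emph{soluble} if moreover
$C_v(k)\ne\emptyset$. Soluble orbits over $b$ correspond to $E_b(k)/dE_b(k)$, and locally
soluble rational orbits to $\Sel_d(E_b)$. Stable orbits are closed with finite stabilizers,
so $G$ acts properly on the stable locus.

Call $v\in V(\Q)$ \emph{irreducible} if it is stable and $\xi(v)\notin S'$. Each covariant
form is a model of $(C_v,L)$, where $L$ is some $L_i$ or, for the last set of variables of
a multilinear form, $2L_1-L_2$ or $L_1+L_2-L_3$ \cite{BH1}. So $L-L_1$ is a combination of
marked points. A rational root or flex makes $L$ equal to $d$ times a rational point. Hence:
\begin{equation}\label{crit}
\text{the covariant forms of an irreducible $v$ are nonsingular and have no rational root or flex.}
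\end{equation}

\begin{lemma}\label{jac}
Let $dv,db,dg$ be nonzero invariant top forms on $V,B,G$ over $\Q$. On the stable locus,
$dv=J\,dg\wedge db$ for a constant $J\in\Q^\times$. Moreover $\pi$ is smooth outside
codimension $2$.
\end{lemma}

\begin{proof}
Since $G$ is connected and semisimple, every $G$-stable hypersurface is defined by an
invariant, and $h\circ\pi$ is irreducible whenever $h\in\mathbb C[B]$ is. The hypersurface
$h\circ\pi=0$ maps onto $h=0$. At its generic point this map is smooth and
$d(h\circ\pi)\ne0$, so $\pi$ is smooth there. This proves the second claim.

Contracting $dv$ with a basis of $\operatorname{Lie}G$ gives $J\,\pi^*db$ for a nonzero
rational function $J$, which has no poles by the second claim. The degrees of the
invariants add up to $n$, so the coefficients of both forms have degree $\dim G$. Thus $J$
is constant.
\end{proof}

\begin{lemma}\label{thin}
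The following sets are thin:
{\rm(i)} the $v\in V(\Q)$ that are not irreducible;
{\rm(ii)} the $b$ with $E_b(\Q)[d]\ne0$, and the $v$ above them;
{\rm(iii)} for $F_1$ and $F_2$, the $b$ for which a marked point lies in $dE_b(\Q)$.
\end{lemma}

\begin{proof}
(i) For each combination $R$ of marked points modulo $d$, Theorem~\ref{param} over $\Q(B)$
gives a rational section $s_R$ of $\pi$ of class $R$. Off a hypersurface, a form of class
$R$ is the image of a rational point under $(g,b)\mapsto gs_R(b)$. This map has irreducible
source and degree $d^2>1$.

(ii), (iii) Each condition says that a rational point lifts to a finite \'etale cover of
$\{\Delta\ne0\}$. If a single rational point fails to lift, no component of the cover has
degree one, and the set is thin. For $F_0,F_1,F_2$ use $y^2+y=x^3-x$, whose Mordell--Weil
group is infinite cyclic with generator $(0,0)$; in $F_2$ this can be any of the three
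marked points. For $F_1(2)$ use $y^2=x^3-x$, and for $F_1(3)$ use $y^2+y=x^3$.
\end{proof}

\section{Integral representatives}\label{s:int}

\begin{proposition}\label{integral}
{\rm(i)} For every $p\le\infty$, the $G(\Q_p)$-orbits whose invariants lie in a given
bounded set all meet one bounded subset of $V(\Q_p)$.

{\rm(ii)} For large $p$, every soluble orbit with invariants $b\in B(\Z_p)$ meets $V(\Z_p)$.
\end{proposition}

\begin{proof}
(i) Otherwise there are $v_j$ with bounded invariants, $\|v_j\|\to\infty$, and
$\|gv_j\|\ge\frac12\|v_j\|$ for all $g\in G(\Q_p)$. Scale them to norm $1$ and take a limit
point $v$. Then $\pi(v)=0$, while $\|gv\|\ge\frac12$ for all $g$. This contradicts the
rational Hilbert--Mumford criterion \cite{Ke}: over a perfect field, a vector in the null
cone is driven to $0$ by a one-parameter subgroup defined over that field.

(ii) Write $E_b$ as $y^2=q(x)=x^3+Ax^2+\cdots$, and let the orbit correspond to
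$Q\in E_b(\Q_p)$. The nonintegral points, together with $O$, form the kernel of reduction.
Modulo this kernel, $dE_b(\Q_p)$ has at least $(p+1-2\sqrt p)/9$ classes. So we may change
$Q$ modulo $dE_b(\Q_p)$ until it and its translates by $\pm$ the marked points are integral.

Put $Q_1=Q$, $Q_2=Q-P$ and $Q_3=Q+P'$, as far as these are defined, and write
$Q_i=(x_i,y_i)$. The function $z_i=(y+y_i)/(x-x_i)$ has simple poles at $O$ and $Q_i$. The
number $\mu_{ij}=z_j(Q_i)=-z_i(Q_j)$ is the slope of the line through $Q_i$ and $-Q_j$. It
is integral, because $\mu_{ij}^2=A+x_i+x_j+x(Q_i-Q_j)$. We have the two identities
\begin{equation}\label{ids}
y=(x-x_i)z_i-y_i,\qquad
x=X_{ij}:=z_iz_j-\mu_{ij}(z_i-z_j)-(A+x_i+x_j).
\end{equation}
For the second, note that $X_{ij}$ is regular away from $O$. In the parameter $t$ at $O$
with $x=t^{-2}$ and $y\sim t^{-3}$ we have $z_i=t^{-1}+(x_i+A/2)t+O(t^2)$, so $X_{ij}-x$
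vanishes at $O$.

\emph{Cases {\rm(a), (b)}.} Substituting the first identity into $y^2=q(x)$ and dividing by
$x-x_1$ gives
\begin{equation}\label{cubic}
(x-x_1)z_1^2-2y_1z_1-\frac{q(x)-q(x_1)}{x-x_1}=0.
\end{equation}
This is an integral plane cubic with hyperplane class $2O+Q$ and differential $\pm dx/2y$.
Completing the square in $x$ gives an integral quartic in $z_1$, with class $O+Q$ and the
same differential.

\emph{Cases {\rm(c), (d), (g)}.} Take the following integral equations, which hold on $E_b$
by \eqref{ids}:
\begin{align*}
\text{(c) in }(z_1,z_2):&\quad (X_{12}-x_1)z_1-y_1=(X_{12}-x_2)z_2-y_2;\\
\text{(d) in }(x,z_1;\,x',z_2):&\quad x=x',\quad (x'-x_1)z_1-y_1=(x-x_2)z_2-y_2,\quad x=X_{12};\\
\text{(g) in }(z_1,z_2,z_3):&\quad X_{12}=X_{13}=X_{23}.
\end{align*}
Use the coordinates $t_i=1/z_i$ near $O$, or in (d) the coordinates
$(s,t_1,s',t_2)=(1/x,z_1/x,1/x',z_2/x')$. The linear parts of the equations are then, up to sign,
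\[\text{(c) } t_2-t_1;\qquad\text{(d) } s-s',\ t_2-t_1,\ s';\qquad\text{(g) } t_3-t_2,\ t_2-t_1.\]
In particular the equations are independent. By Theorem~\ref{param}, the classes
$L_i=(d-1)O+Q_i$ embed $E_b$ as a complete intersection of this many forms of this
multidegree. So our equations define $v\in V(\Z_p)$ with $C_v=E_b$. The linear parts also
show that $\omega_v=\pm dt_1=\pm\omega_b$ at $O$, hence everywhere.

In these five cases, and in the two below, a wrong sign of $\omega_v$ is corrected by an
integral $\gamma$ with $\chi(\gamma)=-1$. Theorem~\ref{param} then shows that $v$ has
invariants $b$ and lies in the given orbit.

\emph{Case {\rm(e)}.} The slope $\mu=y_1/x_1$ is integral, as before. Put $x=x_1s$ in
\eqref{cubic} and divide by $x_1$, which preserves the differential. The result is
\[\det\begin{pmatrix}x_1s+x_1+a_2&z_1&z_1+\mu\\ z_1&1&0\\ z_1+\mu&0&-s\end{pmatrix},\]
and this matrix defines $v$. Only the marked point remains to be checked. If $a_2,x_1,\mu$
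are indeterminates, then $a_2^2-4a_4=(a_2+2x_1)^2-4x_1\mu^2$ is not a square, so $P$ is the
only rational point of order $2$. Thus $\pi(v)=b$ identically.

\emph{Case {\rm(f)}.} Return to the equation $y^2+a_1xy+a_3y=x^3$. Write $Q=(x_1,y_1)$ and
$y_1'=y_1+a_1x_1+a_3$, so that $y_1y_1'=x_1^3\ne0$. Replacing $Q$ by $-Q$ exchanges $y_1$ and
$-y_1'$, so we may assume that $\ord_py_1\not\equiv1\pmod3$. Then $y_1=-\beta^2r^3$ with
$\beta,r\in\Z_p$ and $\ord_p\beta\le1$. Put $s=x_1/\beta r$. Since $y_1'=-\beta s^3$, we have
$s\in\Z_p$.

The line of slope $-w$ through $Q$ meets $E_b$ in two more points. Their abscissae satisfy a
monic quadratic of discriminant
\[R(w)=w^2(w-a_1)^2-6x_1w(w-a_1)-4y_1'w-4y_1(w-a_1)-3x_1^2,\]
and $\omega_b=\pm dw/\sqrt{R(w)}$. Let $v$ be the pencil of symmetric $2\times2\times2$ cubes
with entries $(c_0,c_1,c_2,c_3)=(w,r,s,\beta w-a_1)$. Its hyperdeterminant is
\[c_0^2c_3^2-6c_0c_1c_2c_3+4c_0c_2^3+4c_1^3c_3-3c_1^2c_2^2=\beta^{-2}R(\beta w).\]
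So $v$ has the right curve, class and differential. The field $\Q(a_1,\beta,r,s)$ of rational
functions has no primitive cube root of unity, so over it $\pm P$ are the only rational points
of order $3$. Thus $\pi(v)=(\pm1)\cdot b$ identically.
\end{proof}

\section{Reducibility in the cusp}\label{s:cusp}

We describe a point $t$ of the closed positive Weyl chamber $\mathfrak a^+$ of $G$ by giving
the $d$ variables of each $\SL_d$-factor \emph{costs} $0=c_1\le\dots\le c_d$. The cost $h(m)$
of a monomial $m$ is the sum of the costs of its variables. The element $e^t\in G(\R)$
multiplies the coefficient of $m$ by $e^{h(m)-\bar h}$, where $\bar h$ is the mean cost of the
$n$ coordinates of $V$. The sum of the positive roots is $\delta=(d-1)\sum c_d$, summed over
the factors. For $u\in\R$, let $V(t,u)$ be the subspace on which all coordinates of cost less
than $u$ vanish, and put
\[D=D(t,u)=\sum_m\,(u-h(m))_+,\qquad\text{where }x_+=\max(x,0).\]

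\begin{lemma}\label{cusp}
There is $\varepsilon>0$ such that $D\le(1-\varepsilon)\delta$ whenever $V(t,u)$ contains an
irreducible form.
\end{lemma}

\begin{proof}
If $u\le0$ then $D=0$, so by homogeneity we may take $u=1$. We apply \eqref{crit} to an
irreducible $v\in V(t,1)$, and write $e_1$ for the first basis vector.

(a) This cannot occur, since $v$ would vanish at $e_1$.

(b) Let the costs be $0,\alpha,\alpha'$. If $2\alpha<1$ or $\alpha'<1$, then $e_1$ is a flex or
a singular point. So $D=1+(1-\alpha)_+\le\frac32$ and $\delta=2\alpha'\ge2$.

(c), (f) Both factors have $c_2\ge1$, which gives $D=1$ and $\delta\ge2$. Indeed, otherwise a
covariant quartic vanishes at $e_1$, or else $v$ is a pencil of binary cubics with common root
$e_1$. In the latter case some rational member has a double root there, so $f_v$ has a rational
root.

(g) Order the four values of $c_2$ as $\alpha_1\le\dots\le\alpha_4$. If $\alpha_1+\alpha_2<1$,
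then $v(\cdot,\cdot,e_1,e_1)=0$, so the curve $\det v(\cdot,\cdot,z,w)=0$ is singular and $v$ is
not stable. If $\alpha_3<1$, the fourth quartic vanishes at $e_1$. So
$D=1+(1-\alpha_1)_++(1-\alpha_2)_+\le2$ and $\delta\ge3$.

(d) Let the costs be $(0,\alpha,\alpha')$, $(0,\beta,\beta')$, $(0,\gamma,\gamma')$. Then:
\begin{itemize}\itemsep0pt
\item $\beta+\gamma'\ge1$, and likewise for every ordered pair of factors. Otherwise
$v(e_1,\cdot,\cdot)$ has rank at most $1$, and $f_v$ is singular.
\item $\alpha+\beta+\gamma\ge1$. Otherwise $x_3$ divides $f_v$.
\item $\max(\alpha',\beta',\gamma')\ge1$. Otherwise $v(e_1,e_1,\cdot)$, $v(e_1,\cdot,e_1)$ and
$v(\cdot,e_1,e_1)$ vanish, and $f_v$ is singular. By symmetry we assume $\alpha'\ge1$.
\end{itemize}
Hence only nine coordinates can cost less than $1$, and for these we have
\[\begin{array}{lll}
111:\ 1\le\alpha', & 121:\ (1-\beta)_+\le\gamma', & 112:\ (1-\gamma)_+\le\beta',\\
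211:\ (1-\alpha)_+\le\alpha'-\alpha, & 113:\ (1-\gamma')_+\le\beta, & 131:\ (1-\beta')_+\le\gamma,\\
122:\ (1-\beta-\gamma)_+\le\alpha, & 212:\ (1-\alpha-\gamma)_+\le\gamma'-\gamma, &
221:\ (1-\alpha-\beta)_+\le\beta'-\beta.
\end{array}\]
Their sum is $D\le2(\alpha'+\beta'+\gamma')=\delta$.

Suppose that equality holds. The first two rows give $\gamma'=1-\beta$ and $\beta'=1-\gamma$, so
$\beta+\gamma\le1$. The last row then gives $\alpha=\beta=\gamma=\frac13$, and all nine costs are
less than $1$. But at least one of the nine costs is $\ge1$: if all nine coordinates vanished,
$f_v(x_1,x_2,0)$ would be a multiple of $x_2^3$, contrary to \eqref{crit}. So $D/\delta<1$ on the
closed set defined by all these constraints. As $D\le9$, the ratio tends to $0$ at infinity, and
its supremum is less than $1$.

(e) Now $\beta=\gamma$ and $\beta'=\gamma'$. If $\alpha'<1$, then $v(\cdot,e_1,e_1)=0$. Hence
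$v(x,e_1,\cdot)=0$ for some $x\ne0$, and $f_v$ is singular at $x$. So all the constraints of (d)
hold. The six inequalities for $111,211,122,121,131,221$ add up to
$D\le2(\alpha'+\beta')=\delta$. Equality in these six is equality in all nine, and we conclude as
before.
\end{proof}

\section{Counting irreducible orbits}\label{s:count}

\subsection{Local weights}

Let $\Phi$ be large. Put $\Sigma_\infty=\{H<1\}$ and $\sigma=\prod_{p\le\infty}\vol\Sigma_p$. We
have $\sigma>0$, since $p^2\mid\Delta_\red$ on a set of measure $O(p^{-2})$. Given a height bound
$X$, let $\lambda>0$ be the scalar on $V(\R)$ that multiplies heights by $X$. Then
$\vol\{b:H(b)<X\}=\lambda^n\vol\Sigma_\infty$. We let $\lambda$ act on $V(\A)$ at the real place.

Let $K_p\subset G(\Q_p)$ be the stabilizer of $V(\Z_p)$. Give each $K_p$ volume $1$, and normalize
the measure on $G(\R)$ so that the product is Tamagawa measure. By Lemma~\ref{jac} and the product
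formula, there are constants $c_p$ with $\prod_{p\le\infty}c_p=1$ such that
\begin{equation}\label{weyl}
\int_{V(\Q_p)}\psi\,dv=c_p\int_{B(\Q_p)}\frac1{|E_b(\Q_p)[d]|}
\sum_{v\in G(\Q_p)\backslash V_b(\Q_p)}\int_{G(\Q_p)}\psi(g^{-1}v)\,dg\,db
\end{equation}
for every measurable $\psi\ge0$.

By Proposition~\ref{integral}, there are an integer $M$ and a ball about $0$ in $V(\R)$ such that
every soluble orbit over $\Sigma_p$ meets $M^{-1}V(\Z_p)$, or the ball if $p=\infty$. Let $\rho_p$
be the characteristic function of $M^{-1}V(\Z_p)$. Let $\rho_\infty\ge0$ be continuous, compactly
supported, and equal to $1$ on twice the ball. For stable $v$ put
\[m_p(v)=\int_{G(\Q_p)}\rho_p(g^{-1}v)\,dg.\]
Define $\phi_p(v)=\rho_p(v)/m_p(v)$ if $v$ is soluble and $\pi(v)\in\Sigma_p$, and $\phi_p(v)=0$
otherwise.

By properness $m_p$ is finite and continuous. Solubility is locally constant on the stable locus,
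so $\phi_p$ is continuous almost everywhere. On the orbits in question $m_p\ge1$ for finite $p$ and
$m_\infty\gg1$. Hence $\phi_p\le\rho_p$ and $\phi_\infty\ll\rho_\infty$, and $\phi_p$ has integral
$1$ along each of these orbits. Since $E_b(\Q_p)$ is a compact Lie group of dimension one,
$|E_b(\Q_p)/dE_b(\Q_p)|=|d|_p^{-1}|E_b(\Q_p)[d]|$. So \eqref{weyl} gives
\begin{equation}\label{mass}
\prod_{p\le\infty}\int\phi_p=\prod_{p\le\infty}c_p\,|d|_p^{-1}\vol\Sigma_p=\sigma.
\end{equation}

\subsection{Averaging}

Reduction theory \cite[Ch.~4--5]{PR} provides a fundamental domain $\FF$ for
$G(\Q)\backslash G(\A)$, a compact set $\mathcal K\subset G(\A)$, and a measurable map
$t:\FF\to\mathfrak a^+$ with two properties: $g\in e^{t(g)}\mathcal K$ for all $g\in\FF$, and the
image of Haar measure under $t$ is $O(e^{-\delta})\,dt$.

Let $\VV\subset V(\Q)$ be the set of irreducible forms. For $0\le\psi\ll\rho:=\prod\rho_p$, put
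\[I_\lambda(\psi)=\lambda^{-n}\sum_{v\in G(\Q)\backslash\VV}\int_{G(\A)}\psi(\lambda^{-1}g^{-1}v)\,dg.\]
Unfolding gives $I_\lambda(\psi)=\int_\FF\Theta_\lambda(g)\,dg$, where
\[\Theta_\lambda(g)=\lambda^{-n}\sum_{v\in\VV}|\mathrm{Stab}_{G(\Q)}(v)|\;\psi(\lambda^{-1}g^{-1}v).\]
Take $\psi=\phi:=\prod\phi_p$. For stable $v\in V(\Q)$ the morphism $g\mapsto g^{-1}v$ is finite, so
for almost all $p$ only $g\in K_p$ make $g^{-1}v$ integral. Each integral over $G(\A)$ therefore
factors, and Theorem~\ref{param} gives
\begin{equation}\label{exact}
\lambda^nI_\lambda(\phi)=\sum_{E\in\Phi,\ H(E)<X}|\Sel_d(E)\setminus S'(E)|.
\end{equation}

There are constants $N\in\Z$ and $C$ such that, for $g\in\FF$, every rational $v$ with
$\rho(\lambda^{-1}g^{-1}v)\ne0$ has coordinates satisfying
\[Nv_m\in\Z,\qquad|Nv_m|\le e^{h(m)-u},\qquad\text{where }u=\bar h-\log(C\lambda).\]
Such a $v$ lies in $V(t,u)$. The number of these $v$, irreducible or not, is
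\begin{equation}\label{box}
\ll\prod_m\max(1,e^{h(m)-u})=(C\lambda)^ne^{D}.
\end{equation}
By Lemma~\ref{cusp}, therefore,
\begin{equation}\label{major}
\Theta_\lambda(g)\ll e^{(1-\varepsilon)\delta(t(g))}
\end{equation}
uniformly in $\lambda$. The right side is integrable over $\FF$.

For $Y>M$, let $\phi^Y$ be obtained from $\phi$ by replacing $\phi_p$ with $\rho_p$ at all primes
$p>Y$.

\begin{proposition}\label{upper}
We have $\lim_{Y\to\infty}\lim_{\lambda\to\infty}I_\lambda(\phi^Y)=\tau\sigma$, even if a thin
$G(\Q)$-stable set is removed from $\VV$. In particular
$\limsup_\lambda I_\lambda(\phi)\le\tau\sigma$.
\end{proposition}

\begin{proof}
Fix $g$ and take $\psi=\phi^Y$. By Lemma~\ref{thin} and (H), we change $\Theta_\lambda(g)$ by $o(1)$
if we drop the stabilizers and sum over all of $V(\Q)$. What remains is a Riemann sum over a
lattice, with bounded and almost everywhere continuous weights at finitely many places. It tends to
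$\int_{V(\A)}\phi^Y$, since $g$ preserves volume. By \eqref{major} and dominated convergence,
$I_\lambda(\phi^Y)\to\tau\int\phi^Y$. Now use \eqref{mass} and $\phi\le\phi^Y$.
\end{proof}

\section{Sieving for the lower bounds}\label{s:sieve}

For $p>M$, a \emph{model} of a stable $v\in V(\Q_p)$ is a coset $gK_p$ with $g^{-1}v\in V(\Z_p)$.
There are $m_p(v)$ models. Given a $G$-stable subvariety $Z\subset V$, call a model \emph{special}
if $g^{-1}v$ reduces into $Z$, and \emph{ordinary} otherwise.

\begin{lemma}\label{local}
Let $d=3$. There is a closed $G$-stable $Z\subset V$ of codimension at least $2$ such that, for
large $p$ and stable $v\in V(\Z_p)$:
\begin{enumerate}\itemsep0pt
\item[\rm(i)] $v$ has $O(1)$ ordinary models, uniformly in $p$ and $v$;
\item[\rm(ii)] if $v$ has no special model, then $v$ is soluble, $p^2\nmid\Delta_\red(\pi(v))$, and
$m_p(v)=1$.
\end{enumerate}
\end{lemma}

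\begin{proof}
\emph{Construction of $Z$.} Let $W\subset V$ be the hypersurface $\Delta_\red\circ\pi=0$. The
polynomial $\Delta$ is irreducible in (b) and (d), and is $16a_4^2(a_2^2-4a_4)$ in (e). By the proof
of Lemma~\ref{jac}, $W$ is reduced, with one component in (b) and (d) and two in (e).

Let $\nu_1$ act on the coordinate $v_{ijk}$ with weight $1-[i=3]-[j=3]-[k=3]$, where a bracket is
$1$ if its condition holds and $0$ otherwise. In (e), also let $\nu_2$ act with weight
$[j=1]+[k=1]-2[i=3]$. These have $\chi=1$, so they are cocharacters of $G$. Let $V_r$ be the
subspace of nonnegative weight for $\nu_r$, and $P_r$ the associated parabolic subgroup. For
$v\in V_r$ the cubic $f_v$ is singular at $e_3$. The pair
$(\operatorname{codim}V_r,\dim G/P_r)$ is $(3,2)$ in (b), $(7,6)$ in (d), and $(5,4)$ in (e). So
$G\times^{P_r}V_r$ has dimension $n-1$ and maps to $W$.

The matrices
\[\begin{pmatrix}x_3+x_2&0&x_1\\0&x_3&x_2\\x_1&x_2&0\end{pmatrix}\in V_1,\qquad
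\begin{pmatrix}x_3&0&x_1\\0&x_1&x_2\\x_1&x_2&x_1\end{pmatrix}\in V_2\]
have determinants $-x_3(x_1^2+x_2^2)-x_2^3$ and $x_3(x_1^2-x_2^2)-x_1^3$. Hence for generic
$v\in V_r$ the cubic $f_v$ is geometrically irreducible, and in (d), (e) the matrix
$v(e_3,\cdot,\cdot)$ has rank $3-r$. The unique singular point of $f_v$ and the kernels of this
matrix recover the point of $G/P_r$. So each $G\times^{P_r}V_r$ maps birationally onto a component
of $W$. In (e) the rank distinguishes the two images, so every component is reached.

Let $W^\circ\subset W$ be a dense $G$-stable open set over which $\coprod_rG\times^{P_r}V_r\to W$ is
an isomorphism and $f_v$ is geometrically irreducible. Let $Z$ be the union of
$W\setminus W^\circ$ and the nonsmooth locus of $\pi$. These properties persist over $\Z_p$ for
large $p$. In particular, the cubic of an ordinary model is geometrically irreducible modulo $p$.

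(i) The fibre $V_b$ has $O(p^{\dim G})$ smooth points over $\F_p$, and the residue disc of each has
volume $p^{-\dim G}$ for $dv/db$. So the ordinary points of $V_b(\Z_p)$ have volume $O(1)$. The
orbit map is at most $9$-to-$1$ and takes $|dg|_p$ to this measure, by Lemma~\ref{jac}. Each coset
of $K_p$ has $|dg|_p$-volume $p^{-\dim G}|G(\F_p)|\gg1$. This proves (i).

(ii) The reduction of $f_v$ has a smooth $\F_p$-point, so $v$ is soluble.

Suppose that $p^2\mid\Delta_\red(\pi(v))$. Then $v$ gives a point of $W^\circ(\Z/p^2)$, which lifts
to some $G\times^{P_r}V_r$. As $G/P_r$ is a product of projective planes, we may apply an element of
$K_p$ so that $v\in V_r$ modulo $p^2$. All weights are at least $-2$, so $\nu_r(p)v$ is integral.
Its cubic is $p^rf_v(x_1,x_2,p^{-r}x_3)$, which is divisible by $x_3$ modulo $p$. This is a special
model, a contradiction.

Finally suppose that there is a second model $v'$. By elementary divisors we may assume that
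$v'_{ijk}$ is a unit times $p^{\alpha_i+\beta_j+\gamma_k}v_{ijk}$. Here $\alpha,\beta,\gamma$ are
nondecreasing rational triples, each with sum $0$ and with integral differences, and not all are
zero. (In (b) they coincide.) Passing from $f_v$ to $f_{v'}$ multiplies the coefficient of
$x_1^ix_2^jx_3^k$ by a unit times $p^{i\alpha_1+j\alpha_2+k\alpha_3}$.

If $\alpha=0$, then $(\beta_1+\gamma_2)+(\beta_2+\gamma_1)=-\beta_3-\gamma_3<0$. So some row or
column of $v(x,\cdot,\cdot)$ has two entries divisible by $p$, and $f_v$ is reducible modulo $p$. If
$\alpha_2<0$, then $x_3\mid f_v$ modulo $p$. If $\alpha_2>0$, then $x_1\mid f_{v'}$ modulo $p$. All
three are excluded.

So $\alpha=(-a,0,a)$ with $a\ge1$, and the coefficient of $x_1^ix_2^jx_3^k$ in $f_v$ is divisible by
$p^{i-k}$. Then $pf_v(x_1/p,x_2,x_3)$ is integral, has the same discriminant, and is divisible by
$x_1x_3$ modulo $p$. The discriminant vanishes to order at least $3$ at every product of three
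linear forms. Indeed, $x_1x_2x_3+\sum c_ix_i^3$ is a slice transverse to the $\GL_3$-orbit of
$x_1x_2x_3$, and on it the discriminant is a polynomial in $c_1c_2c_3$ by torus invariance. Hence
$p^3\mid\Delta(\pi(v))$. Since $\Delta$ divides $\Delta_\red^2$, this gives
$p^2\mid\Delta_\red(\pi(v))$, which we have excluded.
\end{proof}

\begin{proposition}\label{lower}
In cases {\rm(a), (b), (d)} and {\rm(e)}, $I_\lambda(\phi)\to\tau\sigma$.
\end{proposition}

\begin{proof}
By Proposition~\ref{upper}, it suffices to show that
$\limsup_\lambda I_\lambda(\phi^Y-\phi)\to0$ as $Y\to\infty$. Take $Y$ beyond all exceptional
primes, including those of $\Phi$.

Let $d=3$. Let $\psi^Y$ be the restriction of $\rho$ to the points that reduce into $Z$ at some
$p>Y$. By Lemma~\ref{local}(ii), an orbit contributing to $I_\lambda(\phi^Y-\phi)$ has a special
model at some $p>Y$. By Lemma~\ref{local}(i), a proportion $\gg1$ of its models at that prime are
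special. Hence $I_\lambda(\phi^Y-\phi)\ll I_\lambda(\psi^Y)$. For fixed $g$ we have $g_p\in K_p$ for
almost all $p$, so (E) shows that $\limsup_\lambda\Theta_\lambda(g)$, formed with $\psi^Y$, tends to
$0$ as $Y\to\infty$. The majorant \eqref{major} and Fatou's lemma finish the proof.

In (a), remove from $\VV$ the thin set of quartics that factor over $\Q$. This is harmless for a
lower bound. We quote two results of Bhargava and Shankar \cite[Prop.~3.18, Thm.~2.13]{BS1}. First,
for odd $p$, an integral quartic with $p^2\nmid\Delta$ is $\Q_p$-soluble and has one model. Second,
the number of $\GL_2(\Z)$-classes of $\Q$-irreducible integral quartics of height less than $X$, with
$p^2\mid\Delta$ for some $p>Y$, is $O(X^{5/6}/\log Y)+o(X^{5/6})$. Here $X^{5/6}=\lambda^n$. By the
first result, only orbits with such a prime contribute to $\lambda^nI_\lambda(\phi^Y-\phi)$. The
orbit of $v$ contributes at most $\prod_{p<\infty}m_p(v)$. Since
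$\PGL_2(\A_f)=\PGL_2(\Q)\prod K_p$, this is at most a constant times the number of integral classes
in $G(\Q)\cdot Mv$. The second result now applies.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{large}}\label{s:end}

Suppose that $\Phi$ contains $(\sigma+o(1))\lambda^n$ curves of height less than $X$. By
\eqref{exact} and Propositions~\ref{upper} and~\ref{lower}, the average of $|\Sel_d\setminus S'|$ has
$\limsup$ at most $\tau$, and equals $\tau$ in (a), (b), (d) and (e). The bounds for $|S'|$ in the
table are clear; in (e) and (f) the marked point has order prime to $d$. In (d) we have $|S'|=3$
outside a set of density zero, by Lemma~\ref{thin}(iii). Adding the last two columns of the table
gives $3,4,6,12,4,3,12$.

For a full family the supposition is just the count of lattice points in a box (or, for $F_2$, a
product of intervals and a hexagon). This proves Theorem~\ref{main}. For a large subfamily it
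follows from the Chinese remainder theorem and the next proposition, which therefore proves
Theorem~\ref{large}.

\begin{proposition}\label{curves}
In each family, the $b$ with $p^2\mid\Delta_\red(b)$ for some $p>Y$ have upper density tending to
$0$ as $Y\to\infty$.
\end{proposition}

\begin{proof}
\emph{Small primes.} Put $T=X^{1/12}$, and let $a_j$ be the coefficient of largest weight. The
polynomial $\Delta_\red$ is squarefree and has constant leading coefficient in $a_j$, so it is
coprime to $\partial\Delta_\red/\partial a_j$. By (E) we may assume that $p$ does not divide this
derivative. The other coefficients then confine $a_j$ to $O(1)$ classes modulo $p^2$. So the primes
$Y<p\ll T^j$ contribute a proportion $\ll\sum(p^{-2}+T^{-j})=O(1/Y)+o(1)$. For $F_0$, $F_1(2)$ and
$F_1(3)$ we have $\Delta_\red\ll T^{2j}$, and we are done.

It remains to show that $o(\lambda^n)$ curves in $F_1$ or $F_2$ have $p^2\mid\Delta$ for some
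$p>T^3$. We use the representations (c) and (g). Write $E_b$ as $y^2=q(x)$ by completing the square.
Let $\theta_i$ be the abscissae of the marked points, and put $\Pi=\prod(x-\theta_i)$ and
$\ell=a_1x+a_3$, with $a_1=0$ in $F_1$. By Lemma~\ref{thin} we may assume that $E_b(\Q)[2]=0$ and that
no marked point lies in $2E_b(\Q)$. By (E) we may assume that $q$ modulo $p$ has no triple root, and
no double root at any $\theta_i$, since each of these is a condition of codimension $2$. Hensel's
lemma then gives $r\in\Z_p$ with $q'(r)=0$, $p^2\mid q(r)$ and $p\nmid\Pi(r)$.

\emph{A second model.} In affine coordinates, put
\[v_b=xz_1^2+a_3z_1-(x^2+a_2x+a_4)\qquad\text{or}\qquad
v_b=z_1z_2z_3+\sum_i(x-\theta_i)z_i+\ell\]
for $F_1$ or $F_2$ respectively. Then $f_{v_b}=q$, viewed as a quartic with a root at infinity. In
the original Weierstrass coordinates, $z_1=y/(x-\theta_1)$ and $z_2=-(y+\ell)/(x-\theta_2)$ identify
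$C_{v_b}$ with $E_b$, with $L_1=2O$, $L_2=L_1-P$ and $L_3=L_1+P'$. So $\pi(v_b)=(\pm1)\cdot b$. By our
assumptions $f_{v_b}$ has exactly one rational root, and the other covariant quartics have none.

Put $s_i(x)=-\ell/(2(x-\theta_i))$. Along the curve $z=s(x)$ we have
\[v_b=-\frac qx,\quad\frac{\partial v_b}{\partial z_1}=0\qquad\text{or}\qquad
v_b=-\frac{\ell q}{2\Pi},\quad\frac{\partial v_b}{\partial z_i}=\frac{(x-\theta_i)q}{\Pi}.\]
So at $(r,s(r))$ the value of $v_b$ is divisible by $p^2$ and its gradient by $p$. Hence
$p^{-2}v_b(r+px,s(r)+pz)$ is integral. This transformation has $\chi=1$, so it defines a model
$g_bK_p$ of $v_b$. Its quartic is $p^{-2}q(r+px)$, whose root at infinity is a multiple root
modulo $p$.

\emph{Counting.} Choose one such $p$ for each $b$. Let $U_b$ be the set of $g\in G(\A)$ with
$g_p\in g_bK_p$, with $g_l\in K_l$ for primes $l\ne p$, and with
$\rho_\infty(\lambda^{-1}g_\infty^{-1}v_b)=1$. Then $\vol U_b\gg1$. By unfolding, the number of our
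$b$ is $\ll\int_\FF R_\lambda(g)\,dg$, where $R_\lambda(g)$ is the number of forms
$v=\gamma^{-1}v_b$ with $\gamma\in G(\Q)$ and $\gamma g\in U_b$. These forms are among those counted
in \eqref{box}. They are not irreducible, so $R_\lambda(g)=o(\lambda^n)$ for fixed $g$. By dominated
convergence, the part of $\FF$ where $D\le(1-\varepsilon)\delta$ contributes $o(\lambda^n)$.

Take $g$ in the remaining part, and let $v$ be counted by $R_\lambda(g)$. Order the values of $c_2$
as $\alpha_1\le\alpha_2$ in (c) and $\alpha_1\le\dots\le\alpha_4$ in (g). We may take
$\varepsilon\le\frac13$. Since $v$ is stable, the proof of Lemma~\ref{cusp} shows that $u>\alpha_1$ in
(c) and $u>\alpha_3$ in (g). So the quartic of the most costly factor vanishes at $e_1$. This quartic
must be $f_v$, and $e_1$ is its only rational root. For large $X$ we have $g_p\in K_p$, because
$\mathcal K$ is compact. So this root is multiple modulo $p$, and the coefficient of $x_1^3x_2$ in
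$f_v$ is nonzero and divisible by $p$.

Up to sign, that coefficient is the product of the coefficients of $x_1x_2y_1^2$ and $x_1^2y_2^2$ in
(c), and is $v_{2111}v_{1122}v_{1212}v_{1221}$ in (g). These coordinates are nonzero, so each costs at
least $u$. This determines which coordinates cost less than $u$, and gives $D=2u-\alpha_1$ in (c) and
$D=4u-\alpha_1-\alpha_2-\alpha_3$ in (g). The sum of $h(m)-u$ over the two or four coordinates is
therefore
\[\delta-D=2\log(C\lambda)-\alpha_2\quad\text{in (c)},\qquad
\delta-D=4\log(C\lambda)-\alpha_4\quad\text{in (g)}.\]
Hence $e^{\delta-D}\gg p>T^3$, and all costs are $O(\log\lambda)$. By \eqref{box}, this part of $\FF$
contributes $O(\lambda^nT^{-3}\log^4\lambda)=o(\lambda^n)$.
\end{proof}

\end{document}
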